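# A short proof that every operator has an almost-invariant half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popov and Tcaciuc proved that every operator on an infinite-dimensional reflexive complex Banach space has a rank-one perturbation with an invariant subspace of infinite dimension and codimension. Tcaciuc removed reflexivity, and Müller and Tcaciuc showed that the perturbation can have arbitrarily small norm. We give a short, self-contained proof of this strongest form. It uses Baire's theorem, elementary complex analysis, and the formula for the product of the roots of a quadratic. It also shows that, unless the operator is algebraic, a generic rank-one perturbation works.

## 1. Introduction

Throughout, $X$ is an infinite-dimensional complex Banach space and $T$ is a bounded operator on $X$. A *half-space* is a closed subspace of infinite dimension and infinite codimension. A closed subspace $Y$ is *almost invariant* for $T$ if $TY\subseteq Y+E$ for some finite-dimensional subspace $E$. The least possible $\dim E$ is the *defect* of $Y$. For $x\in X$ and $f\in X^*$, we write $x\otimes f$ for the operator $y\mapsto f(y)x$.

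**Theorem 1.** *For every $\varepsilon>0$ there is a rank-one operator $F$ with $\|F\|<\varepsilon$ such that $T+F$ has an invariant half-space $Y$. In particular $TY\subseteq Y+F(X)$, so $T$ has an almost-invariant half-space of defect at most one.*

### Previous results

Almost-invariant half-spaces were introduced by Androulakis, Popov, Tcaciuc and Troitsky [1]. Popov and Tcaciuc [6] obtained one of defect at most one when $X$ is reflexive, and for arbitrary $X$ when some point of $\partial\sigma(T)$ is not an eigenvalue. In Hilbert space they also obtained finite-rank perturbations of small norm. Jung, Ko and Pearcy [3] gave shorter arguments specific to Hilbert space.

Tcaciuc [7] proved Theorem 1 without the norm bound. The full statement is due to Müller [5] and Tcaciuc [9].

The proofs in [5, 6, 7, 9] all extract a basic sequence from normalized resolvent vectors. Eigenvectors of $T$ or $T^*$ obstruct this extraction, which leads to a case analysis.

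The simplest proof of Theorem 1 that I know in the literature is Müller's. It passes to a separable space, translates a suitable point of the essential spectrum to $0$, and treats three cases.

- If $T$ has finite ascent, it uses the Kadets–Pełczyński criterion and the Eberlein–Šmulian theorem.
- If $T^*$ has finite ascent, it uses a second construction, based on the Johnson–Rosenthal weak\* selection theorem.
- Otherwise it constructs infinite Jordan chains for both $T$ and $T^*$.

### What is new

The main contribution is a simpler proof of Theorem 1. It uses no basic sequences, weak or weak\* compactness, Fredholm theory, or separability, and it quotes no result on invariant subspaces. Its only tools are the Baire and Hahn–Banach theorems, the Neumann series, and a first course in complex analysis.

Recall that $T$ is *algebraic* if $p(T)=0$ for some nonzero polynomial $p$. Such an operator has an infinite-dimensional eigenspace, which makes Theorem 1 easy. One argument handles all other operators. It gives the following stronger statement, which to my knowledge is new.

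**Theorem 2.** *If $T$ is not algebraic, then for all $(x,f)$ in a dense $G_\delta$ subset of $X\times X^*$, the operator $T+x\otimes f$ has infinitely many eigenvalues outside $\sigma(T)$, and has an invariant half-space spanned by eigenvectors.*

Section 2 contains the complete proofs of both theorems.

## 2. The proof

Let $\Omega$ be the unbounded component of $\mathbb C\setminus\sigma(T)$. For $z\in\Omega$ and $(x,f)\in X\times X^*$, put

$$R(z)=(z-T)^{-1},\qquad d_{x,f}(z)=1-f(R(z)x).$$

The zeros of the holomorphic function $d_{x,f}$ will be our eigenvalues.

By the Neumann series, the open disc with centre $z\in\Omega$ and radius $1/\|R(z)\|$ misses $\sigma(T)$, and so lies in $\Omega$. Thus

$$\|R(z)\|\ge \frac1{|z-w|}\qquad(z\in\Omega,\ w\notin\Omega).\tag{1}$$

A point $\mu\in\partial\Omega$ is a *pole* of $R$ if some punctured disc about $\mu$ lies in $\Omega$ and $(z-\mu)^mR(z)$ is bounded there for some positive integer $m$.

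**Lemma 3.** *If every point of $\partial\Omega$ is a pole of $R$, then $T$ is algebraic.*

*Proof.* The compact set $\partial\Omega$ consists of isolated points, so it is finite. Its complement is therefore connected, and so equals $\Omega$. Hence $pR$ extends to an entire function for some nonzero polynomial $p$. Termwise integration of $R(z)=\sum_{k\ge0}T^kz^{-k-1}$ and Cauchy's theorem give

$$p(T)=\frac1{2\pi i}\int_{|z|=\|T\|+1}p(z)R(z)\,dz=0.\qquad\square$$

The next lemma is the key step.

**Lemma 4.** *Suppose that $\mu\in\partial\Omega$ is not a pole of $R$, and let $D$ be an open disc centred at $\mu$. Then*

$$U_D=\{(x,f): d_{x,f}\text{ has a zero in }D\cap\Omega\}$$

*is open and dense in $X\times X^*$.*

*Proof.* Since $\Omega$ is connected and $d_{x,f}(z)\to1$ as $z\to\infty$, the zeros of $d_{x,f}$ are isolated. Also, $d_{x,f}$ depends continuously on $(x,f)$, uniformly on compact subsets of $\Omega$. So $U_D$ is open by Rouché's theorem.

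Suppose that $U_D$ is not dense. Then there are a pair $(x,f)$ and $\delta>0$ such that $(x+ty,f+tg)\notin U_D$ for all unit vectors $y\in X$, $g\in X^*$ and all complex $t$ with $|t|\le\delta$. Write $d=d_{x,f}$. For each $z\in D\cap\Omega$, the polynomial

$$t\longmapsto d_{x+ty,\,f+tg}(z)=d(z)-t\,\bigl[f(R(z)y)+g(R(z)x)\bigr]-t^2\,g(R(z)y)$$

has no root with $|t|\le\delta$. If $g(R(z)y)\ne0$, the product of its two roots is $-d(z)/g(R(z)y)$. So in every case $|d(z)|\ge\delta^2|g(R(z)y)|$. Taking the supremum over $y$ and $g$ gives

$$|d(z)|\ge\delta^2\|R(z)\|\qquad(z\in D\cap\Omega).\tag{2}$$

Define $u:D\to\mathbb C$ by

$$u=1/d^2\ \text{ on }D\cap\Omega,\qquad u=0\ \text{ on }D\setminus\Omega.$$

This function is holomorphic on $D\cap\Omega$. If $w\in D\setminus\Omega$, then (1) and (2) give

$$|u(z)|\le\delta^{-4}|z-w|^2\qquad\text{for all }z\in D,$$

so $u'(w)$ exists and equals $0$. Thus $u$ is complex differentiable at every point of $D$, that is, holomorphic on $D$.

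The zero set of $u$ is exactly $D\setminus\Omega$. Since $\mu\in\partial\Omega$, this set contains $\mu$ and is not all of $D$. Hence $\mu$ is an isolated zero of $u$, of finite order. So a punctured disc about $\mu$ lies in $D\cap\Omega$, and there (2) gives

$$\|R(z)\|\le\delta^{-2}|u(z)|^{-1/2}.$$

Therefore $\mu$ is a pole of $R$, a contradiction. $\square$

**Proof of Theorem 2.** By Lemma 3, some $\mu\in\partial\Omega$ is not a pole. Let $D_k$ be the open disc with centre $\mu$ and radius $1/k$. By Lemma 4 and Baire's theorem, $\bigcap_kU_{D_k}$ is a dense $G_\delta$ set.

Take $(x,f)$ in this set. The zeros of $d_{x,f}$ come arbitrarily close to $\mu\notin\Omega$, so there are infinitely many distinct zeros $\lambda_1,\lambda_2,\ldots\in\Omega$. Put

$$S=T+x\otimes f,\qquad x_n=R(\lambda_n)x,\qquad f_n=f\circ R(\lambda_n).$$

Then $f(x_n)=f_n(x)=1$. Hence $x_n$ and $f_n$ are nonzero, and

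$$(\lambda_n-S)x_n=x-f(x_n)x=0,\qquad f_n\circ(\lambda_n-S)=f-f_n(x)f=0.$$

The sequences $(x_n)$ and $(f_n)$ thus consist of eigenvectors of $S$ and $S^*$ for distinct eigenvalues, so each is linearly independent. Moreover,

$$\lambda_mf_m(x_n)=f_m(Sx_n)=\lambda_nf_m(x_n),$$

so $f_m(x_n)=0$ for $m\ne n$.

The closed span $Y$ of $x_2,x_4,x_6,\ldots$ is $S$-invariant and infinite-dimensional. It has infinite codimension because the linearly independent functionals $f_1,f_3,f_5,\ldots$ vanish on it. $\square$

**Proof of Theorem 1.** If $T$ is not algebraic, choose $(x,f)$ in the dense set of Theorem 2 with $0<\|x\|\,\|f\|<\varepsilon$, and take $F=x\otimes f$.

If $T$ is algebraic, a finite product of operators of the form $T-\lambda$ is zero. Since $\dim\ker AB\le\dim\ker A+\dim\ker B$, one of the factors has an infinite-dimensional kernel $E$.

Like every infinite-dimensional Banach space, $E$ contains a half-space. Indeed, choose inductively a nonzero $e_n\in E\cap\bigcap_{k<n}\ker g_k$, and then, by Hahn–Banach, $g_n\in X^*$ with $g_n(e_n)=1$ and $g_n(e_k)=0$ for $k<n$. Then $g_m(e_n)=\delta_{mn}$, so the closed span $Y$ of $e_2,e_4,\ldots$ is a half-space.

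Since $T$ acts as a scalar on $E$, the space $Y$ is $T$-invariant. Take for $F$ any rank-one operator with range in $Y$ and norm less than $\varepsilon$. $\square$

## 3. Remarks

**Defect exactly one.** The theorems of [6] are phrased with "defect one". This means "at most one", since every subspace is invariant for a scalar operator. For every non-scalar $T$, the defect can be made exactly one.

To see this, suppose that the half-space $Y$ of Theorem 1 has defect zero. Choose $v$ with $v$ and $Tv$ linearly independent, and $g\in X^*$ with $g(v)=0$ and $g(Tv)=1$. The half-space $Y_1=Y+\mathbb Cv$ has defect at most one. If its defect is also zero, consider the half-space $Y_2=Y_1\cap\ker g$. It satisfies $TY_2\subseteq Y_1=Y_2+\mathbb C\,Tv$, and it contains $v$ but not $Tv$. So its defect is exactly one.

**Hilbert space.** If $X$ is a Hilbert space and $P$ is the orthogonal projection onto the half-space of Theorem 1, then $(I-P)TP=-(I-P)FP$. This corner of $T$ therefore has rank at most one and norm less than $\varepsilon$.

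**The hypothesis of Theorem 2 is necessary.** Suppose that $\lambda\in\Omega$ and $(T+x\otimes f)y=\lambda y$ with $y\neq0$. Then $y=f(y)R(\lambda)x$, so $f(y)\neq0$ and $d_{x,f}(\lambda)=0$. If $T$ is algebraic, then $\mathbb C\setminus\Omega$ is finite and $d_{x,f}$ is a nonzero rational function. So $T+x\otimes f$ has only finitely many eigenvalues.

**Sources of the ideas.** Spanning an almost-invariant subspace by vectors $R(\lambda)x$ goes back to [1]. Splitting infinitely many common eigenvalues of an operator and its adjoint into two families is taken from [6]. The function $d_{x,f}$ is the classical Weinstein–Aronszajn determinant [4, Chapter IV, §6], and Lemma 3 is standard.

For quasinilpotent $T$, Tcaciuc [8] obtained eigenvalues and invariant half-spaces of rank-one perturbations by applying Picard's theorem to $f(R(z)x)$. That method requires an isolated singularity. Brits [2] used Baire's theorem in studying rank-one perturbations of quasinilpotent operators.

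Extending a holomorphic function by zero is the idea of Radó's theorem. Squaring $1/d$ in Lemma 4 lets us use only the definition of the derivative instead. The new ingredient is estimate (2), together with its use to show that the singularity at $\mu$ is isolated and is a pole.
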